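\documentclass[11pt]{amsart}
\usepackage{amscd,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\operatorname{id}}

\title{The diagonal class and pulling back fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Hanke and Puppe on pulling back
fixed points. The Thom class of the diagonal is itself an equivariant
duality map, so equivariant Gysin maps require no geometric construction.
The proof also removes the assumption that the manifolds are equivariant
neighbourhood retracts.
\end{abstract}


\maketitle

\section{Introduction}

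Our subject goes back to the following result of W.~Browder \cite{Br}.

\begin{thm} \label{browder}
Let a finite abelian $p$-group $G$ act smoothly on $M$ and piecewise
linearly on $N$, where $M$ and $N$ are oriented $n$-manifolds with empty
boundary. For $p=2$, suppose that the normal bundles of the fixed sets
$M^H$, $H<G$, are complex $G$-bundles. Then every proper $G$-map
$f:M\to N$ of degree prime to $p$ satisfies $f(M^G)=N^G$.
\end{thm}

For elementary abelian groups, statements of this kind belong to classical
Smith theory \cite{AP,Bre}. Hanke and Puppe \cite{HP} carried the method of
Smith theory over to an arbitrary complex oriented cohomology theory. Their
results, Theorems \ref{split} and \ref{onto} below, concern topological
actions on closed manifolds. They imply that for cyclic groups of odd prime
power order no smoothness is needed (Theorem \ref{cyclic}). More recently,
Hilman, Kirstein and Kremer \cite[Theorem 5.1.1]{HKK} used parametrised
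higher category theory and the proper Tate construction to prove an
injectivity theorem for Poincar\'e spaces with twisted coefficients. That
theorem concerns elementary abelian groups and $\Fp$-cohomology, and it does
not contain the results just mentioned.

Most of the work in the proof of Hanke and Puppe goes into an equivariant
Gysin map. They embed $M$ equivariantly, choose an equivariant neighbourhood
retraction, and adapt Milnor's construction of normal microbundles to each
finite stage of the Borel construction. The resulting Thom classes are
assembled by the Milnor exact sequence. Two spectral sequence arguments and
further passages to the limit complete the proof.

We show that these steps can be omitted. An equivariant orientation of $M$
is a class on $M\times M$. Its adjoint is an equivariant map from the
homology spectrum of $M$ to the cohomology spectrum of $M$. By
nonequivariant Poincar\'e duality this map is an equivalence, and for Borel
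cohomology that is enough to invert it equivariantly. In particular, we can
integrate over $M$. Now pull back to $M$ the local orientation class at a
point $y\in N^G$. Its integral is a unit if the degree of $f$ is. If
$f^{-1}(y)$ contains no fixed point, the same class is annihilated by an
Euler class, and so this Euler class must be zero.

The statements, and the plan of combining Gysin maps with Euler classes, are
due to Hanke and Puppe, as is the use of Hopf's theorem to compare degrees.
Lemma \ref{euler} is the usual localization argument
\cite{Se}, \cite[III.3]{tD1}, in the form given in \cite[Section 3]{HP}.
Duality by slant product with the diagonal class is classical \cite{Ad,Sw}.
Testing equivalences on underlying spectra is a standard device
\cite{Kl,FH}, and the closest use of it that we know is the passage from
underlying Poincar\'e duality to fixed points in \cite[Section 5.1]{HKK}.
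Our contribution is to apply this device directly to the diagonal class. No
result of \cite{HP} or \cite{HKK} is used in the proofs.

\section{Main results}

We fix a finite group $G$ and a complex oriented ring spectrum $E$, as usual
associative and commutative up to homotopy. Following \cite{HP}, we write
$E^*$ for the \v{C}ech extension of the associated cohomology theory
(cf.~\cite{MS}). It agrees with the usual theory on pairs of $CW$ homotopy
type, and it is taut: for $A$ closed in a paracompact space $X$, the group
$E^*(X,A)$ is the direct limit of the groups $E^*(X,U)$ over the open sets
$U\supset A$.

We take $EG$ to be a countable $CW$-complex and put
\[
  X_G=EG\times_G X\,,\qquad E_G^*(X,A)=E^*(X_G,A_G)\,,\qquad R=E^*(BG)\,.
\]
Restricting an equivariant class to the fibre $X\subset X_G$ gives its
{\em underlying} class. Let $S\subset R$ be the multiplicative set of Euler
classes of the bundles $V_G\to BG$, where $V$ runs through the complex
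representations with $V^G=0$.

In this paper a {\em $G$-manifold} is a closed topological manifold with any
continuous action of $G$. In \cite{HP} it is also required to be a $G$-ANR.

\begin{thm} \label{loc}
For every $G$-manifold $M$, restriction is an isomorphism
\[
  S^{-1}E_G^*(M)\cong S^{-1}E^*(BG\times M^G)\,.
\]
\end{thm}

\begin{defn}
An {\em $E_G$-orientation} of an $n$-dimensional $G$-manifold $M$ is a Thom
class for the Borel construction of its tangent microbundle. That is, it is
a class
\[
  t\in E_G^n(M\times M,\,M\times M-\Delta)
\]
whose underlying class restricts on each $\{x\}\times M$ to a generator of
the free $E^*$-module $E^*(M,M-\{x\})$.
\end{defn}

The restriction to $M\times\{x\}$ is then a generator too, since in a chart
the maps $v\mapsto(0,v)$ and $v\mapsto(-v,0)$ are homotopic as maps of
pairs. The underlying class of $t$ is an $E$-orientation in the usual sense.

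We recall nonequivariant Poincar\'e duality
(\cite[Part III, \S 10]{Ad}, \cite[Chapter 14]{Sw}, \cite{Dy}). For a closed
topological $n$-manifold $M$ with $E$-orientation $t$, the slant product
with the image of $t$ in $E^n(M\times M)$ is an isomorphism
\begin{equation} \label{PD}
  D_M:E_k(M)\stackrel{\cong}{\longrightarrow}E^{n-k}(M)\,,\qquad
  z\mapsto t/z\,.
\end{equation}
For a map $f:M\to N$ between two such $n$-manifolds, the Gysin map
$f_!=D_N\circ f_*\circ D_M^{-1}$ satisfies the projection formula
\begin{equation} \label{proj}
  f_!(f^*b)=b\cup f_!(1)\,,\qquad b\in E^*(N)\,.
\end{equation}
One calls $f_!(1)\in E^0(N)$ the {\em $E$-degree} of $f$.

The next three theorems are Theorems 3, 4 and 5 of \cite{HP}, without the
$G$-ANR hypothesis.

\begin{thm} \label{split}
Let $f:M\to N$ be a $G$-map between $E_G$-oriented $G$-manifolds of equal
dimension whose $E$-degree is invertible in $E^0(N)$. Then
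\[
  (\id\times f^G)^*:S^{-1}E^*(BG\times N^G)\to S^{-1}E^*(BG\times M^G)
\]
has an $S^{-1}R$-linear left inverse.
\end{thm}

\begin{defn}
We say that $E$ is {\em $G$-sensitive} if $S^{-1}R\neq0$, or equivalently if
$0\notin S$.
\end{defn}

Whenever we speak of an integer degree, the manifolds are understood to be
connected. The disconnected case is treated in the remark at the end of
Section \ref{gysin}.

\begin{thm} \label{onto}
Let $E$ be $G$-sensitive, and let $M$ and $N$ be oriented, $E_G$-orientable
$G$-manifolds of equal dimension. If $f:M\to N$ is a $G$-map whose degree
$d\in\Z$ is invertible in $E^0$, then $f(M^G)=N^G$.
\end{thm}

\begin{thm} \label{cyclic}
Let $p$ be an odd prime and $G$ a finite cyclic $p$-group. Every $G$-map
$f:M\to N$ of degree prime to $p$ between oriented $G$-manifolds of equal
dimension satisfies $f(M^G)=N^G$.
\end{thm}

We do not discuss the separate result of \cite{HP} on nonabelian groups
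under cohomological restrictions, or the conjecture made there.

\section{Localization theorem}

A single Euler class suffices for the localization.

\begin{lem} \label{euler}
For every $G$-manifold $M$ there is a class $e\in S$ which annihilates
$E^*(M_G,U)$ for all open sets $U\subset M_G$ containing $BG\times M^G$.
\end{lem}

\begin{proof}
Choose a nonequivariant embedding $j:M\to\C^k$. Let $V$ be the
representation consisting of the functions $G\to\C^k$ whose values sum to
zero, with $G$ acting by left translation. Then $V^G=0$. Let $e\in S$ be the
Euler class of $V$. The $G$-map
\[
  s:M\to V\,,\qquad
  s(x)(g)=j(g^{-1}x)-\frac1{|G|}\sum_{h\in G}j(h^{-1}x)\,,
\]
vanishes exactly on $M^G$. Hence the pullback of $V_G$ to $W=(M-M^G)_G$ has
a nowhere zero section, and $e$ maps to zero in $E^*(W)$. The open sets $U$
and $W$ cover $M_G$, so excision gives $E^*(M_G,U)\cong E^*(W,U\cap W)$. On
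the latter group $R$ acts through $E^*(W)$.
\end{proof}

By tautness, $e$ also annihilates $E_G^*(M,M^G)$. Theorem \ref{loc} now
follows by localizing the exact sequence of the pair $(M,M^G)$.

\section{Equivariant Gysin maps} \label{gysin}

Let $\B$ be the homotopy category of Borel $G$-spectra. It is obtained from
the category of spectra with an action of $G$ by inverting those $G$-maps
which are equivalences of the underlying spectra (see \cite{Kl} or
\cite[Section 6]{FH}). Smash products with the diagonal action and function
spectra $F(-,-)$ with the conjugation action make $\B$ a closed symmetric
monoidal category, and forgetting the action respects both constructions. We
write $[-,-]^G$ for morphisms in $\B$ and regard $E$, with the trivial
action, as a ring object of $\B$. We need two formal properties.
\begin{itemize}
\item[(a)] A morphism of $\B$ is invertible if it induces an isomorphism on
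the homotopy groups of the underlying spectra.
\item[(b)] For a $G$-space $X$ of nonequivariant $CW$ homotopy type,
\[
  E_G^k(X)=[X_+,\Sigma^kE]^G=[S^0,\Sigma^kF(X_+,E)]^G\,.
\]
This identification respects products and passage to underlying classes.
\end{itemize}
An {\em $E$-module} will be a right module over $E$ in the homotopy category
$\B$, so no higher coherence is involved. Examples are $X_+\wedge E$ and
$F(X_+,E)$. For an $E$-module $A$, the graded group $[S^0,\Sigma^*A]^G$ is a
module over $[S^0,\Sigma^*E]^G=R$, and $E$-linear morphisms induce
$R$-linear maps.

\begin{lem} \label{unit}
A class $\delta\in E^0(BG)$ is a unit if its underlying class is a unit of
$E^0$.
\end{lem}

\begin{proof}
Multiplication by $\delta$ is a morphism $E\to E$ in $\B$, which is
invertible by (a). So multiplication by $\delta$ is bijective on $R$.
\end{proof}

Let $M$ be an $n$-dimensional $G$-manifold with $E_G$-orientation $t$. By
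(b), the image of $t$ in $E^n_G(M\times M)$ is a morphism
$M_+\wedge M_+\to\Sigma^nE$ in $\B$. Take its adjoint
$M_+\to\Sigma^nF(M_+,E)$, given informally by $x\mapsto t(-,x)$, and extend
it $E$-linearly to
\[
  D_M:M_+\wedge E\longrightarrow\Sigma^nF(M_+,E)\,.
\]

\begin{lem} \label{dual}
The morphism $D_M$ is an isomorphism of $E$-modules in $\B$.
\end{lem}

\begin{proof}
By the definition of the slant product, $D_M$ induces the map (\ref{PD}) on
underlying homotopy groups. So it is invertible by (a), and the inverse of
an $E$-linear isomorphism is $E$-linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Define the equivariant Gysin map to be the $E$-linear morphism
\[
  f_!=\Sigma^{-n}\bigl(D_N\circ(f_+\wedge\id)\circ D_M^{-1}\bigr):
  F(M_+,E)\to F(N_+,E)\,.
\]
On underlying homotopy groups it is the classical Gysin map. By
(\ref{proj}), the endomorphism $f_!f^*$ of $F(N_+,E)$ acts on these groups
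as multiplication by the $E$-degree. It is therefore invertible by (a), and
$(f_!f^*)^{-1}f_!$ is an $E$-linear left inverse of $f^*$. By (b), the map
$f^*:E_G^*(N)\to E_G^*(M)$ has an $R$-linear left inverse. Now invert $S$
and apply Theorem \ref{loc} to $M$ and $N$.
\end{proof}

For Theorem \ref{onto} we need only the Gysin map to a point. Composing
$D_M^{-1}$ with the projection $M_+\wedge E\to E$ gives an $R$-linear map
\[
  \textstyle\int:E_G^{*+n}(M)\to E^*(BG)\,.
\]
It is compatible with the map $\int:E^{*+n}(M)\to E^*$ induced by the same
morphism on underlying classes. For $x\in M$, let $u_x\in E^n(M)$ be the
restriction of the underlying class of $t$ to $M\times\{x\}$. This is the
image under $D_M$ of the homology class of the point $x$, so
\begin{equation} \label{point}
  \textstyle\int u_x=1\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{onto}]
The connected case $n=0$ is trivial, so let $n\geq1$. Choose
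$E_G$-orientations of $M$ and $N$, and let $y\in N^G$. Restricting the
orientation of $N$ to the invariant subspace $N\times\{y\}$ gives a class
$v\in E_G^n(N,N-\{y\})$. Let $w\in E_G^n(M)$ be the image of
\[
  f^*v\in E_G^n(M,\,M-f^{-1}(y))\,.
\]

We claim that $\int w\in E^0(BG)$ is a unit. By Lemma \ref{unit}, this can
be checked on underlying classes. Pick $x\in M$. Let $\pi:M\to S^n$ and
$\psi:N\to S^n$ be degree one maps collapsing the complements of small balls
about $x$ and $y$, and let $\sigma\in\tilde E^n(S^n)$ be the standard
generator. By the definition of an orientation,
\[
  u_x=\mu\,\pi^*\sigma\,,\qquad u_y=\lambda\,\psi^*\sigma
\]
for units $\mu,\lambda\in E^0$. By Hopf's theorem, maps $M\to S^n$ are
classified up to homotopy by their degree. So $\psi f$ is homotopic to $\pi$
followed by a self-map of $S^n$ of degree $d$. The underlying class of $w$
is therefore
\[
  f^*u_y=d\lambda\,\pi^*\sigma=d\lambda\mu^{-1}u_x\,.
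\]
By (\ref{point}), its integral is the unit $d\lambda\mu^{-1}$. This proves
the claim.

Suppose that $f^{-1}(y)$ contains no fixed point. Lemma \ref{euler}, applied
to $U=(M-f^{-1}(y))_G$, gives $e\in S$ with $we=0$. Then
$(\int w)\,e=\int we=0$, and so $e=0$. This is impossible because $E$ is
$G$-sensitive.
\end{proof}

\begin{rem}
Theorem \ref{onto} also holds for disconnected manifolds, if $G$ preserves
the orientation of $M$ and degree $d$ means $f_*[M]=d[N]$ in integral
homology. Indeed, the unit $\mu=\mu(x)$, which compares $t$ with the
ordinary orientation at $x$, is then a locally constant $G$-invariant
function on $M$. It defines a unit of $E_G^0(M)$, and after dividing $t$ by
this unit we have $\mu=1$. Choose a point $x_i$ in each component $M_i$, and
let $d_i$ be the degree of $f|_{M_i}$ over $y$. Hopf's theorem on each
component gives $f^*u_y=\lambda\sum d_iu_{x_i}$ (for $n=0$ this is clear).
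The integral of this class is $\lambda d$, and the proof continues as before.

Some condition on the orientation is necessary here. Let $\Z/3$ permute
three points cyclically and give them the signs $+,+,-$. The map to a point
has degree one, but there is no fixed point to pull back.
\end{rem}

\section{Applications and examples}

As in \cite{HP}, Theorem \ref{cyclic} is the case $E=K_{(p)}$ of Theorem
\ref{onto}, where $K_{(p)}$ is complex $K$-theory localized at $p$. The
degree is invertible in $K_{(p)}^0=\Z_{(p)}$, so it remains to prove the
following two lemmas.

\begin{lem} \label{sens}
The theory $K_{(p)}$ is $G$-sensitive for every finite cyclic $p$-group $G$.
\end{lem}

\begin{proof}
Let $G$ have order $q>1$, let $\eta$ be a faithful character, and let
$\zeta$ be a primitive $q$th root of unity. The lens spaces
$L_k=S^{2k+1}/G\subset BG$ defined by $\eta$ satisfy
\[
  K^0(L_k)=\Z[\eta]/\bigl(\eta^q-1,\,(\eta-1)^{k+1}\bigr)\,,
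\]
see \cite[\S 2.7]{At}. So $\eta\mapsto\zeta$ defines a ring homomorphism
\[
  K_{(p)}^0(BG)\to\varprojlim_k\,\Z_{(p)}[\zeta]/(\zeta-1)^{k+1}
  =\Z_p[\zeta]
\]
to an integral domain. Up to a unit, each element of $S$ is a product of
classes $1-\eta^a$ with $q\nmid a$. Such a product maps to a product of
nonzero numbers $1-\zeta^a$. Hence $0\notin S$.
\end{proof}

\begin{lem} \label{sull}
Let $p$ be odd. An oriented $G$-manifold $M$ on which $G$ preserves the
orientation is $(K_{(p)})_G$-orientable. This applies to every connected
oriented $G$-manifold if $G$ has odd order.
\end{lem}

\begin{proof}
We use the same nonequivariant input as \cite{HP}, namely Sullivan's
orientation ${\rm MSTOP}\to KO[\frac12]$ (\cite[Chapter 5]{MM}, \cite{Ru}).
It provides a Thom class in $KO[\frac12]$ for every oriented topological
microbundle over a paracompact space of $CW$ homotopy type. Since $G$
preserves the orientation, $(TM)_G$ is such a microbundle over $M_G$. Take
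the image of its Thom class under the ring map $KO[\frac12]\to K_{(p)}$.
\end{proof}

This completes the proof of Theorem \ref{cyclic}. By the remark above, that
theorem also holds for orientation preserving actions on disconnected
manifolds.

The applications of Theorem \ref{onto} to other theories in
\cite[Section 5]{HP} are unchanged. For example, $MU_{(p)}$ is
$G$-sensitive for all finite abelian $p$-groups \cite{tD2}, and for odd $p$
this gives Theorem \ref{browder} for closed smooth $G$-manifolds.

Finally, the same integral excludes actions with a single fixed point. For
smooth actions this is a theorem of Atiyah--Bott \cite{AB} and Conner--Floyd
\cite{CF}, extended to abelian $p$-groups in \cite{Br,ES}. A version for
$G$-Poincar\'e spaces is proved in \cite{HKK}.

\begin{cor}
A cyclic group of odd prime power order cannot act continuously with exactly
one fixed point on a closed connected orientable topological manifold of
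positive dimension.
\end{cor}

\begin{proof}
Suppose that $M^G=\{y\}$. Take $E=K_{(p)}$ and an $E_G$-orientation $t$ of
$M$. Let $u\in E_G^n(M)$ be the restriction of $t$ to $M\times\{y\}$, and
let $a\in E^n(BG)$ be the restriction of $u$ to $y$. The underlying class of
$a$ is zero, because $u$ vanishes on $M-\{y\}$ and $y$ can be joined to this
set by a path. By (\ref{point}) and Lemma \ref{unit}, the class
$\int(u-a\cdot1)$ is a unit. But $u-a\cdot1$ comes from $E_G^n(M,M^G)$, so
it is annihilated by some $e\in S$. Thus $e=0$, contrary to Lemma
\ref{sens}.
\end{proof}

\end{document}
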